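# The maximum size of a $(k,\ell)$-sum-free set in a finite abelian group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all $k>\ell\ge1$, the maximum density of a $(k,\ell)$-sum-free subset of a finite abelian group depends only on the exponent of the group. This proves the conjecture of Hamidoune and Plagne (2004) and its extension by Bajnok and Matzke, and it gives an explicit formula for the maximum in every finite abelian group. The case $(k,\ell)=(2,1)$ is a theorem of Green and Ruzsa.

## 1. Introduction

Fix integers $k>\ell\ge1$ and put $h=k+\ell$. For a subset $A$ of an abelian group, let $jA$ be its $j$-fold sumset, and write
$$\Sigma(A)=kA-\ell A .$$
The set $A$ is *$(k,\ell)$-sum-free*, or simply *free*, if $0\notin\Sigma(A)$. For a finite abelian group $G$, let $\mu(G)$ be the maximum of $|A|/|G|$ over free sets $A\subseteq G$.

Preimages of free sets under homomorphisms are free. Hence $\mu(G)\ge\mu(\mathbb Z_v)$, where $v$ is the exponent of $G$. Hamidoune and Plagne [8] conjectured that equality holds when $\gcd(|G|,k-\ell)=1$. Bajnok [1, Question 2] asked whether it always holds, and this is conjectured in [2, Conjecture G.15] and by Bajnok and Matzke [3, §4.1].

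### Previous results

- For $(k,\ell)=(2,1)$, Green and Ruzsa [6] proved the conjecture, completing work of Diananda and Yap [5] and Rhemtulla and Street [12].
- The value of $\mu(\mathbb Z_v)$ was found by Bier and Chin [4] for prime $v$, by Hamidoune and Plagne [8] for $v$ coprime to $k-\ell$, and by Bajnok and Matzke [3] in general.
- Hamidoune and Plagne [8] proved $\mu(G)\le\max\{\mu(\mathbb Z_v),1/h\}$. They obtained their conjecture when some prime factor of $v$ is not $1$ modulo $h$.
- Bajnok [1] proved the conjecture whenever $v$ has a divisor $d$ that is not congruent modulo $h$ to any of $1,\dots,\gcd(d,k-\ell)$.

For $h\ge4$, these results leave open the noncyclic groups with $\mu(\mathbb Z_v)<1/h$. Examples are $\mathbb Z_{25}^n$ and $\mathbb Z_{65}^n$ for $(k,\ell)=(3,1)$, and $\mathbb Z_8^n$ for $(k,\ell)=(5,1)$. The case of prime exponent $v\equiv1\pmod h$ is also listed as open in [3, 13], although it follows quickly from a theorem of Lee [11], as we note in Section 7.

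### New results

**Theorem 1.** *Let $k>\ell\ge1$ and let $G$ be a finite abelian group of exponent $v$. Then $\mu(G)=\mu(\mathbb Z_v)$.*

With the formula of [3], this gives
$$\mu(G)=\max_{d\mid v}\ \frac1d\left\lceil\frac{d-g_d+t_d}{k+\ell}\right\rceil ,$$
where $g_d=\gcd(d,k-\ell)$ and $t_d$ is the remainder of $\ell\lceil (d-g_d)/(k+\ell)\rceil$ modulo $g_d$.

We prove Theorem 1 for every $h\ge4$. For $h=3$ it is the theorem of [6].

Theorem 1 also settles the problem for compact abelian groups, where Kravitz [10] left the profinite case open. Here $\mu(G)$ denotes the supremum of the Haar probability measures of measurable free sets.

**Corollary 2.** *For every compact Hausdorff abelian group $G$, we have $\mu(G)=\sup_\chi\mu(\chi(G))$, where $\chi$ ranges over the continuous characters of $G$.*

### Method

We build on the method of Wei, Zhang and Ge [13], who study stability of free sets in $\mathbb F_p^n$. They slice a free set along the kernel of a character with a large Fourier coefficient. Kneser's theorem shows that the slices are either few or nearly equal in size, and the large coefficient excludes the second possibility. Slicing along such a character also appears in [6].

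Sections 4 and 5 adapt this to composite exponents. The Fourier argument produces one slice of density greater than $1/2$, and one such slice forces the set to come from a cyclic quotient.

Primes dividing $k-\ell$ create subgroups of small index, which obstruct the Fourier argument. We show that a minimal counterexample involves at most one such prime. Section 6 handles it by an induction on free sets contained in a coset.

## 2. Tools

Until the proof of Corollary 2, all groups are finite and abelian.

We write $A/N$ for the image of $A$ modulo a subgroup $N$. An *$N$-slice* of $A$ is its intersection with a coset of $N$. The *density* of a slice is its size divided by $|N|$, and the slice is *heavy* if its density exceeds $1/2$.

A set $A$ *spans* a subgroup $H$ if $\langle A-A\rangle=H$. It then lies in one coset of $H$ and meets at least two cosets of every proper subgroup of $H$. A *signed sum* of sets $B_1,\dots,B_j$ is a set $\pm B_1\pm\dots\pm B_j$ with a fixed choice of signs. By the pigeonhole principle, a signed sum of two $N$-slices whose densities add up to more than $1$ is a whole coset of $N$.

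We use four known results.

**(K) Kneser's theorem [9].** Let $B_1,\dots,B_j$ be nonempty sets, each contained in a coset of $H$. Suppose that a signed sum of them is not a whole coset of $H$. Then its stabilizer $L$ is a proper subgroup of $H$, and
$$\sum_{i=1}^j\bigl(|B_i/L|-1\bigr)\le [H:L]-2 .$$

**(HP) Hamidoune and Plagne [8]; see also [7, §4].** Let $S$ generate $Q$, with $0\in S$ and $|S|\le|Q|/2$. Then one of the following holds:

1. $S$ is an arithmetic progression.
2. There is a subgroup $K\ne0$ with $|S+K|<\min\{|Q|,|S|+|K|\}$.
3. $|X+S|\ge\min\{|Q|-1,|X|+|S|\}$ for all $X\subseteq Q$ with $|X|\ge2$.

**(B) Bajnok [1].** The group $\mathbb Z_d$ contains a free set of size $\lceil (d-\gcd(d,k-\ell))/h\rceil$.

**(L) Lee [11].** If $v$ is prime, $A\subseteq\mathbb Z_v^n$ and $v^t<|A|\le v^{t+1}$, then $|A-A|\ge v^t\min\{2\lceil |A|/v^t\rceil-1,\ v\}$.

Suppose that $B$ spans $H$ and that some signed sum of $j\ge2$ copies of $B$ is not a coset of $H$. Applying (K), with $s=|B/L|\ge2$, gives
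$$\frac{|B|}{|H|}\le\frac{s}{j(s-1)+2}\le\frac2{j+2}.\tag{1}$$

**Lemma 3.** *Suppose that $s=|A/L|\ge2$ and $|A|>(s-1)|L|$. Then $A$ has a heavy $L$-slice, and $L$ stabilizes $\Sigma(A)$.*

*Proof.* Any two distinct nonempty slices have total size greater than $|L|$, so their difference is a coset of $L$. The largest slice is therefore heavy, and its difference set is $L$. Thus $L$ stabilizes $A-A$, which is a summand of $\Sigma(A)$. ∎

**Lemma 4.** *Suppose that $A$ spans $H$ and that $\Sigma(A)$ is not a coset of $H$. Let $L$ be the stabilizer of $\Sigma(A)$. If $h|A/L|>[H:L]$, then $H/L$ is cyclic.*

*Proof.* Let $Q=H/L$ and let $S$ be a translate of $A/L$ containing $0$. Then $S$ generates $Q\neq0$, and $\Sigma(S)$ has trivial stabilizer. In particular $\Sigma(S)\ne Q$, so $2\le|S|\le|Q|/2$. Apply (HP).

In case 2, $K$ is a proper subgroup, so $|S/K|\ge2$. Lemma 3 shows that $K$ stabilizes $\Sigma(S)$, which is impossible.

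In case 3, the same inequality holds for $-S$. Hence $X=(k-1)S-\ell S$ satisfies
$$|X|\ge\min\{|Q|-1,(h-1)|S|\}>|Q|-|S|.$$
Then $\Sigma(S)=X+S=Q$, which is also impossible.

So $S$ is an arithmetic progression containing $0$, and $Q$ is cyclic. ∎

The next lemma is the bound from [8] mentioned above. We include its short proof.

**Lemma 5.** *If $G$ has exponent $v$, then $\mu(G)\le\max\{\mu(\mathbb Z_v),1/h\}$.*

*Proof.* Let $A$ be free with $|A|>|G|/h$. Put $W=\langle A-A\rangle$ and fix $a\in A$.

If $(k-\ell)a\notin W$, choose a character $\chi$ that is trivial on $W$ but not at $(k-\ell)a$. Otherwise $\Sigma(A)\subseteq W\setminus\{0\}$, and Lemma 4 shows that $W/L$ is cyclic, where $L$ is the stabilizer of $\Sigma(A)$. In that case choose a character $\chi$ of $G$ whose restriction to $W$ has kernel $L$.

In both cases $\ker\chi$ misses $\Sigma(A)$. So the image of $A$ in the cyclic group $G/\ker\chi$ is free, and $|A|/|G|\le\mu(\mathbb Z_v)$. ∎

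## 3. A minimal counterexample

From now on, let $h\ge4$ and suppose that Theorem 1 fails. Fix a counterexample $G_0$ of least order. Let $v$ be its exponent, put $\mu=\mu(\mathbb Z_v)$, and fix a free set $A_0\subseteq G_0$ with $|A_0|>\mu|G_0|$. The numbers $v$ and $\mu$ stay fixed when we pass to other groups.

By Lemma 5, $\mu<1/h$. For $d\mid v$, let $m_d$ be the integer in (B). Then $m_d/d\le\mu(\mathbb Z_d)\le\mu<1/h$. Hence we can write
$$d=hm_d+r_d,\qquad 1\le r_d\le\gcd(d,k-\ell)\le h-2,\qquad \mu\ge m_d/d. \tag{2}$$

Call a prime factor of $v$ *exceptional* if it divides $k-\ell$, and *ordinary* otherwise. By (2), every ordinary prime is $1$ modulo $h$.

**Lemma 6.** *There is at most one exceptional prime $p$. If it exists, let $\delta$ be the largest power of $p$ dividing $k-\ell$, and put $q=p\delta$. Then*
$$q\mid v,\qquad q>h,\qquad \delta\ge3,\qquad h\ge6 .$$
*Moreover, if $\delta=3$ then $h=8$.*

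*Proof.* Let $p$ be exceptional, and write $G_0=P\oplus G'$ with $P$ the Sylow $p$-subgroup. If $q\nmid v$, then $k-\ell$ annihilates $P$. The sets $(A_0-x)\cap G'$ with $x\in P$ are then all free. One of them has density greater than $\mu$ in $G'$, contradicting minimality. So $q\mid v$.

By (2), $r_q\le\delta<q$. Hence $m_q\ge1$ and $q>h$. It follows that $\delta^2\ge q>h$, so $\delta\ge3$. Two exceptional primes would give two coprime divisors of $k-\ell$, each greater than $\sqrt h$, which is impossible.

If $\delta\ge4$, then $h\ge\delta+2\ge6$. If $\delta=3$, then $h<9$, so $(k,\ell)$ is $(4,1)$, $(5,2)$ or $(7,1)$. In the first two cases $\{1,2\}$ is free in $\mathbb Z_9$, giving $\mu\ge2/9>1/h$. Therefore $h=8$. ∎

If there is no exceptional prime, we put $\delta=1$. Let $e$ be a positive integer all of whose prime factors divide $v$. Then:
$$\text{if } e\le h,\text{ then } e\mid\delta;\qquad\text{if } e>h,\text{ then } e \text{ and } v \text{ have a common divisor } d>h. \tag{3}$$
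For the second statement, take $d$ to be an ordinary prime or $q$. In that case $\mu\ge1/d\ge1/e$.

**Definition.** A *large triple* $(G,H,A)$ consists of:

- a group $G$ of exponent dividing $v$;
- a subgroup $H$ whose index is $1$ or the exceptional prime $p$;
- a free set $A$ contained in a coset of $H$, with $|A|>\mu|H|$.

The triple is *spanning* if $A$ spans $H$.

Since $[G:H]$ divides $k-\ell$, every large triple satisfies $\Sigma(A)\subseteq H\setminus\{0\}$. In particular, $\Sigma(A)$ is not a coset of $H$.

**Lemma 7.** *Let $(G,H,A)$ be a large triple, and let $W=\langle A-A\rangle$. If $W\ne H$, then $[G:H]=p$ and $[G:W]=q$.*

*Proof.* We have $[H:W]<1/\mu$, so $[H:W]$ divides $\delta$ by (3). If the conclusion fails, then $[G:W]$ also divides $\delta$. Hence $\Sigma(A)\subseteq W\setminus\{0\}$.

By (K), $W$ has a subgroup $L$ of index $e$ such that $s=|A/L|\ge2$ and $h(s-1)\le e-2$. Then $e>h$, so we may choose $d$ as in (3). We have
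$$s-1<\frac eh<(m_d+1)\frac ed,$$
and the right side is an integer. Since $m_d\ge1$,
$$\frac{|A|}{|W|}\le\frac se\le\frac{m_d+1}{d}\le2\mu .$$
As $|W|\le|H|/2$, this contradicts $|A|>\mu|H|$. ∎

## 4. One heavy slice suffices

**Proposition 8.** *Let $(G,H,A)$ be a spanning large triple. Suppose that $A$ has a heavy $N$-slice, where $N\le H$ and $[H:N]$ divides $v$. Then $[G:H]=p$, and $A$ has a heavy $L$-slice for some $L\le H$ with $[G:L]\mid v$.*

In particular, the hypotheses cannot hold when $H=G$.

*Proof.* **Step 1: $A$ meets few cosets of some subgroup.** Put $\alpha=|A|/|H|$. Let $f(x)$ be the density of $A$ in the $N$-coset $x$. Write
$$M=\max f>\tfrac12,\qquad S=A/N,\qquad S_t=\{x:f(x)>t\}.$$
Choose $t\in(1-M,M)$ maximizing $|S_t|+|S_{1-t}|$. Both sets are nonempty.

The difference of a slice indexed by $S_t$ and a slice indexed by $S_{1-t}$ is a coset of $N$. So the preimage of
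$$S_t-S_{1-t}+(k-1)S-(\ell-1)S$$
is contained in $\Sigma(A)$, and this set is not all of $H/N$.

Apply (K). It gives a proper subgroup $L_1$ of $H$ containing $N$, whose index $e$ therefore divides $v$. Put $m=m_e$, $r=r_e$ and $s=|A/L_1|\ge2$. Let $n\ge2$ be the sum of the sizes of the images of $S_t$ and $S_{1-t}$ modulo $L_1$. Then
$$n+(h-2)(s-1)\le e=hm+r. \tag{4}$$
By the choice of $t$,
$$\alpha=\int_0^M\frac{|S_\tau|}{[H:N]}\,d\tau\le(1-M)\frac se+\frac{2M-1}2\cdot\frac ne\le\frac{\max\{s,n\}}{2e}.$$
Since $\alpha>m/e$, we get $\max\{s,n\}\ge2m+1$.

We claim that $s\le m+1$. Otherwise (4) gives $n\le2m+r-(h-2)\le2m$. Hence $m\ge1$ and $s\ge2m+1$. Using (4) again,
$$m(h-4)\le r-2\le h-4 .$$
Thus $r\ge2$. By (2) there is an exceptional prime, so $h\ge6$. It follows that $m=1$ and $r=h-2$. Then $\gcd(e,k-\ell)=h-2$ divides $e=2h-2$, which is impossible for $h\ge6$. This proves the claim.

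**Step 2: a cyclic quotient.** We now have $|A|>m|L_1|\ge(s-1)|L_1|$. By Lemma 3, the stabilizer $L<H$ of $\Sigma(A)$ contains $L_1$. So $d=[H:L]$ divides $v$.

Applying (K) to $\Sigma(A)$ gives $|A/L|\le m_d+1$. On the other hand, $|A|>m_d|L|$. Therefore $|A/L|=m_d+1>d/h$, and $|A/L|\ge2$ because $A$ spans $H$. By Lemma 3, $A$ has a heavy $L$-slice. By Lemma 4, $H/L\cong\mathbb Z_d$.

**Step 3: the index of $L$ in $G$.** The set $A/L$ is free and has more than $\mu d$ elements. This is impossible if $G=H$, so $[G:H]=p$.

Suppose that $pd\nmid v$. Then $d$ and $v$ are divisible by the same power of $p$. Take $g\in A/L$. The element $pg\in H/L\cong\mathbb Z_d$ is annihilated by $v/p$, so $pg=px$ for some $x\in H/L$. Hence $(k-\ell)(g-x)=0$.

It follows that $A/L-(g-x)$ is a free subset of $H/L$ with more than $\mu d$ elements, a contradiction. So $[G:L]=pd$ divides $v$. ∎

## 5. A heavy slice from Fourier analysis

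**Proposition 9.** *Suppose that $v$ is not prime, and let $(G,H,A)$ be a spanning large triple. If there is an exceptional prime $p$, assume that the Sylow $p$-subgroup of $G$ is cyclic. Then $A$ has a heavy $N$-slice for some $N\le H$ with $G/N$ cyclic.*

*Proof.* Write $G=P\oplus R$, where $P$ is the Sylow $p$-subgroup, or $P=0$ if there is no exceptional prime. Then $R\le H$. If $R=0$, take $N=0$. So we may assume that $v$ has an ordinary prime factor $\pi$.

Put $\alpha=|A|/|H|$ and $\eta=1-h\mu$. By (2), $\eta\le r_d/d$ for every $d\mid v$.

- If there is no exceptional prime, taking $d=v$ gives $\eta\le1/v\le(h+1)^{-2}$.
- Otherwise, taking $d=q\pi$ gives $\eta\le1/(p\pi)$.

In both cases,
$$\eta\le\frac1{2h+2},\qquad \alpha>\mu\ge\mu_0:=\frac{2h+1}{2h(h+1)}>\frac1{h+1}. \tag{5}$$

**A large Fourier coefficient.** We argue as in [13, §IV]. Fix $a_0\in A$. For each character $\chi$ of $H$, put
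$$z(\chi)=\frac1{|A|}\sum_{a\in A}\chi(a-a_0).$$
Freeness, orthogonality and Parseval's identity give
$$\sum_\chi z(\chi)^k\,\overline{z(\chi)}^{\,\ell}\,\chi\bigl((k-\ell)a_0\bigr)=0,\qquad\sum_\chi|z(\chi)|^2=\frac1\alpha .$$
Choose a nontrivial $\chi$ maximizing $\rho=|z(\chi)|$. Then $1\le\rho^{h-2}(1/\alpha-1)$, so
$$\rho^{h-2}\ge\frac{\alpha}{1-\alpha}>\frac1h. \tag{6}$$

Let $N=R\cap\ker\chi$. Then $G/N\cong P\oplus R/N$ is cyclic. For each $N$-coset $x$ in $a_0+H$, let $f(x)$ be the density of $A$ in $x$. Suppose, for a contradiction, that $M=\max f\le1/2$.

**Sums of slices.** We use the following fact.

> $(*)$ If some $N$-slices have densities at least $c_1/h,\dots,c_j/h$, where the $c_i$ are positive integers with $\sum c_i\ge h$, then every signed sum of these slices is a coset of $N$.

Indeed, every subgroup of $N$ has index of the form $hb+1$. The $i$-th slice meets at least $c_ib+1$ of its cosets. The inequality in (K) would then give $hb\le hb-1$.

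Define
$$S=\{f>0\},\qquad T=\{f\ge1/h\},\qquad U=\{f\ge2/h\},\qquad\theta=\frac{|T|}{[H:N]}.$$
By $(*)$, $T$ is free in the cyclic group $G/N$. If there is no exceptional prime, then $H=G$ and so $\theta\le\mu$. If there is one, then
$$\theta\le\max\Bigl\{\frac2{h+2},\frac1\delta\Bigr\}. \tag{7}$$
To see this, we may assume $\theta>\mu$, so that $(G/N,H/N,T)$ is a large triple. If it is spanning, use (1). Otherwise use Lemma 7.

Let $\mathbb E$ denote the average over the $N$-cosets in $a_0+H$, and write $y_+=\max\{y,0\}$. Since $\chi$ has mean zero,
$$\alpha\rho\le\mathbb E\,|f-1/h|=2\,\mathbb E\,(f-1/h)_++\frac1h-\alpha .$$
As $h\alpha>1-\eta$, we obtain
$$\rho\le\frac{2\theta}{\alpha}\Bigl(M-\frac1h\Bigr)_++\frac\eta{1-\eta}. \tag{8}$$

**Case 1: $h\in\{4,5\}$.** There is no exceptional prime, so $\theta<\alpha$. Thus (8) gives $\rho\le1-2/h+\eta/(1-\eta)$.

- If $h=4$, then $v\ge25$. Hence $\rho\le13/24$ and $\alpha>6/25$. But $(13/24)^2<6/19$.
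- If $h=5$, then $v\ge121$. Hence $\rho\le73/120$ and $\alpha>24/121$. But $(73/120)^3<24/97$.

Both contradict (6).

**Case 2: $h\ge6$ and $M<2/h$.** Now (8) gives $\rho\le(2\theta+\eta)/(1-\eta)$.

- If $\delta\ne3$, then $\theta\le1/4$ and $\eta\le1/14$. Hence $\rho\le8/13$. But $(8/13)^{h-2}<1/h$ for all $h\ge6$.
- If $\delta=3$, then $h=8$ and $\pi\ge17$, so $\theta\le1/3$ and $\eta\le1/51$. Hence $\rho\le7/10$. But $(7/10)^6<1/8$.

Both contradict (6).

**Case 3: $h\ge6$ and $M\ge2/h$.** Here $U\ne\emptyset$. Put $w=\lfloor h/2\rfloor$. Form a signed sum of $h-w$ copies of $U$ and $w$ copies of $S$, with $k$ plus signs and $\ell$ minus signs. By $(*)$, its preimage lies in $\Sigma(A)$.

Apply (K) in $H/N$, and let $e$ be the index of the resulting subgroup. Suppose that $U$ meets $u\ge1$ of its cosets and that $S$ meets $u+y\ge2$ of them. Then
$$e\ge h(u-1)+wy+2,\qquad \alpha e\le\frac u2+\frac{2y}h. \tag{9}$$
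By (5), the quantity
$$\Phi(u,y)=\mu_0\bigl(h(u-1)+wy+2\bigr)-\frac u2-\frac{2y}h$$
is therefore negative.

The function $\Phi$ increases in each variable, because $h\mu_0\ge13/14$ and $w\ge3$. We have $\Phi(2,0)=\mu_0(h+2)-1>0$. We also have $\Phi(1,2)\ge0$: it equals $1/14$ when $h=6$, and for $h\ge7$ it is at least
$$\mu_0(h+1)-\frac12-\frac4h=\frac{h-7}{2h}.$$
Hence $(u,y)=(1,1)$.

Now (9) gives $e\ge(h+3)/2$ and $\alpha e<1$. By (5), $e\le h$, so (3) shows that $e\mid\delta$. In particular there is an exceptional prime, and (7) gives $\theta\le2/(h+2)$. Pointwise,
$$f\le\frac1h1_S+\frac1h1_T+\Bigl(\frac12-\frac2h\Bigr)1_U .$$
The sets $S$ and $U$ have densities at most $2/e$ and $1/e$, so
$$\alpha\le\frac1{2e}+\frac\theta h\le\frac1{h+3}+\frac2{h(h+2)}\le\mu_0 .$$
The last inequality is equivalent to $\frac2{h+2}+\frac1{h+1}\le\frac12$, which holds for $h\ge6$. This contradicts (5). ∎

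## 6. The exceptional prime

In this section we assume that the exceptional prime $p$ exists.

**Lemma 10.** *Let $(G,H,A)$ be a spanning large triple, and let $N\le H$ satisfy $[H:N]=q$. If some $N$-slice has at least $|A|/p$ elements, then $A$ has a heavy $N$-slice.*

*Proof.* Write $m=m_q\ge1$ and $r=r_q\le\delta$. Let $B$ be a largest $N$-slice and let $M$ be its density. Since $|A|/|N|>\mu q\ge m$, we have $M>m/p$.

Suppose that $M\le1/2$. Then $p\ge2m+1$, so $p$ is odd, and
$$hm=q-r\ge(p-1)\delta\ge2m\delta. \tag{10}$$
In particular $h\ge2\delta$.

The prime $p$ is the least prime factor of $v$, and $M>1/p$. Hence $B$ spans $N$. Put $j=\lfloor2/M\rfloor-1\ge3$, so that
$$\frac2{j+2}<M\le\frac2{j+1}.$$
By (1), every signed sum of $j$ copies of $B$ is a coset of $N$.

We next check that $j\le h/2$. We have $j+1<2p/m$. If $\delta=3$, then $h=8$ and $m=1$, so $j\le4$. Otherwise either $p\ge5$, or $p=3$ and $\delta\ge9$. In these cases (10) gives
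$$\frac{2p}m\le\frac{2p}{(p-1)\delta}\,h\le\frac h2 .$$

Use $B$ for $j$ of the $h$ summands of $\Sigma(A)$. This shows that some signed sum of $h-j$ copies of $A/N$ is not a coset of $H/N$. By (K), $H/N$ has a subgroup of index $e\mid q$, of which $A/N$ meets $s\ge2$ cosets, such that
$$(h-j)(s-1)\le e-2 .$$
Then $e>h/2\ge\delta$. So $e=q$ and $s=|A/N|$.

Since $sM\ge|A|/|N|>m$, we have $s>m(j+1)/2$. By integrality, $s-1\ge2m$ and $s-1\ge mj/2$. Using the first bound when $j=3$ and the second when $4\le j\le h/2$, we get
$$2m(h-4)\le(h-j)(s-1)\le q-2=hm+r-2. \tag{11}$$

If $\delta=3$, then (11) says $8\le7$. So $\delta\ge5$ and $h\ge10$. Now (11) gives
$$h-8\le m(h-8)\le r-2\le h/2-2,$$
so $h\le12$. This forces $\delta=5$, $q=25$ and $m=2$. Then (11) gives $24\le23$, a contradiction. ∎

**Proposition 11.** *Let $(G,H,A)$ be a large triple with $[G:H]=p$ and $A\not\subseteq H$. Then there is a subgroup $N\le H$ satisfying one of the following:*

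*(a) $[G:N]$ divides $v$, and $A$ has a heavy $N$-slice.*

*(b) $[G:N]=q$, and $A$ lies in one coset of $N$.*

*Proof.* We use induction on $|G|$. If the triple is not spanning, Lemma 7 gives (b), so assume that it is spanning. If the Sylow $p$-subgroup of $G$ is cyclic, Proposition 9 gives (a). It applies because $q\mid v$, so $v$ is not prime.

Otherwise, choose $H'<H$ with $G/H'\cong\mathbb Z_p^2$. Let $B$ be a largest $H'$-slice of $A$. Then
$$|B|\ge|A|/p>\mu|H'|.$$
Take $b\in B$ and put $G'=\langle b\rangle+H'$. Since $b\notin H$, we have $[G':H']=p$ and $B\not\subseteq H'$. Also $|G'|=|H|<|G|$.

Apply the induction hypothesis to the large triple $(G',H',B)$. It gives a subgroup $N\le H'$ for which
$$[H:N]=[G':N]\quad\text{divides } v.$$
In case (a), $B$ has a heavy $N$-slice, and hence so does $A$. In case (b), $[H:N]=q$ and one $N$-slice of $A$ contains $B$, so Lemma 10 gives a heavy $N$-slice of $A$.

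In either case, Proposition 8 provides a subgroup satisfying (a) for $(G,H,A)$. ∎

## 7. Proofs of the main results

**Proof of Theorem 1.** We show that the minimal counterexample of Section 3 cannot exist.

*Suppose first that $v$ is prime.* By Lemma 6 it is ordinary, so $v=hm+1$ with $m\ge1$. Write $G_0=\mathbb Z_v^n$. Then $|A_0|>mv^{n-1}$, and (L) gives $|A_0-A_0|\ge(2m+1)v^{n-1}$.

View $\Sigma(A_0)$ as a signed sum of $A_0-A_0$ and $h-2$ copies of $A_0$. Its stabilizer has index $e$ divisible by $v$. Modulo this stabilizer, $A_0-A_0$ has at least $(2m+1)e/v$ elements and $A_0$ has at least $me/v+1$. So (K) gives
$$e-2\ge\frac{(2m+1)e}v-1+(h-2)\frac{me}v=e-1,$$
a contradiction.

*Now suppose that $v$ is not prime.* The large triple $(G_0,G_0,A_0)$ is spanning by Lemma 7. By Proposition 8, we reach a contradiction as soon as we find a heavy $N$-slice of $A_0$ with $[G_0:N]\mid v$.

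If there is no exceptional prime, Proposition 9 provides such a slice.

Otherwise, let $H$ be a subgroup of index $p$ in $G_0$, and let $B$ be a largest $H$-slice of $A_0$. Then $|B|\ge|A_0|/p>\mu|H|$. By the minimality of $G_0$ we have $\mu(H)\le\mu$, so $B\not\subseteq H$. Apply Proposition 11 to $(G_0,H,B)$. In case (a) we have the required slice directly. In case (b) we obtain it from Lemma 10, applied to $(G_0,G_0,A_0)$.

This proves the theorem for $h\ge4$. The case $h=3$ is [6]. ∎

**Proof of Corollary 2.** Taking preimages gives $\mu(G)\ge\mu(\chi(G))$ for every $\chi$.

For the reverse inequality, inner regularity lets us consider only compact free sets $A$. Then $\Sigma(A)$ is compact and misses $0$. Since characters separate points, there are finitely many characters whose common kernel $K$ misses $\Sigma(A)$. Thus $A/K$ is free in $G/K\cong\mathbb T^n\times F$, where $\mathbb T$ is the circle group and $F$ is finite.

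If $n=0$, then $A$ has measure at most $\mu(F)$. If $n\ge1$, Kravitz [10] proved that
$$\mu(\mathbb T^n\times F)=\max\{\mu(\mathbb T),\mu(F)\},\qquad\mu(\mathbb T)=1/h,$$
and $\mathbb T$ is then the image of a character of $G$. Finally, Theorem 1 shows that $\mu(F)=\mu(C)$ for a cyclic quotient $C$ of $F$, and $C$ is also the image of a character of $G$. ∎
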